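\documentclass[12pt,tightenlines,aps,prd,onecolumn,nofootinbib,amssymb,amsmath]{revtex4}

\newcommand{\bmax}{\overline m}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{The Barbero--Immirzi Field and the Strong {\it CP} Problem without Shift Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Promoting the Barbero--Immirzi parameter to a field produces a pseudo-scalar that reaches the quarks through torsion, and this field has been proposed as the QCD axion. For the Nieh--Yan coupling the proposal is now known to fail, because of an exact shift symmetry. The Holst coupling breaks that symmetry, and for this case only perturbative estimates are available.

We give non-perturbative bounds that need no shift symmetry. For any mixture of the two couplings, with parity-preserving matter interactions and a massless or quadratic bare potential, the Euclidean theory has a positive measure. Torsion fluctuations then never screen topological charge. On a lattice, the effective potential obeys $\mathcal E(\bar\beta,\theta)-\mathcal E(0,0)\geq c\,(1-\cos\theta)$ for every mean value $\bar\beta$ of the field, with $c>0$ independent of the volume and of the gravitational parameters, even for a Planckian cutoff. For parity-violating couplings and arbitrary potentials, we prove that at hadronic cutoffs the free energy at imaginary $\theta$ is close to that of QCD, except on an exponentially small set of couplings.
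\end{abstract}

\maketitle

\section{Introduction}

Loop Quantum Gravity contains a free dimensionless constant, the Barbero--Immirzi (BI) parameter $\gamma$. It sets the scale of the area spectrum and enters the Lagrangian through the Holst term \cite{Hol96}, which has no effect as long as torsion vanishes. Its resemblance to the $\theta$-angle of QCD suggests treating it as Peccei and Quinn treated $\theta$ \cite{PecQui77}, that is, replacing $\beta=-1/\gamma$ with a field.\footnote{We use the signature $(+,-,-,-)$, with $\hbar=c=1$ and $\kappa=8\pi G=M_P^{-2}$. The angle $\theta$ includes the phase of the quark mass matrix, so all quark masses are positive.}

This was done with the Holst term in \cite{TavYun08,GomKra09} and with the Nieh--Yan density in \cite{CalMer09,Mer09}. Mercuri and Taveras \cite{MerTav09} added fermions to the second model. They obtained a canonical pseudo-scalar with a fixed derivative coupling to the axial current, and argued that it is a QCD axion of mass $3\times10^{-12}\,$eV. Related proposals can be found in \cite{DunKalOli92,LatMer10,Cas15}.

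Karananas, Shaposhnikov and Zell \cite{KSZ25} have since shown that this argument fails, and He, Hong and Mukaida \cite{HHM25} reached the same conclusion. A derivative coupling to a gauge-invariant current has an exact shift symmetry, so no potential can arise. After a chiral rotation, the anomalous term and the phase of the quark masses cancel each other.

The authors of \cite{KSZ25} also pointed out where this reasoning stops. The Holst coupling breaks the shift symmetry, and loops may then make the vacuum angle depend on the pseudo-scalar. Their power-counting estimates indicate that the effect is either too weak or in need of fine tuning. As the remaining possibility they single out the Weyl-invariant model of \cite{KSZ24}, with a particular regularization. To our knowledge, no non-perturbative statement exists for the theories without shift symmetry.

In this paper we prove three such statements for the regularized theory on a flat background.
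\begin{enumerate}
\item For the parity-preserving Holst--Nieh--Yan theories, making the BI field and torsion dynamical never lowers the topological susceptibility below its average over \emph{fixed} torsion backgrounds.
\item In the same theories the effective potential has no Peccei--Quinn valley. The bound is uniform in the volume and in the gravitational parameters, so no tuning of those parameters can produce one.
\item For the general couplings of \cite{KSZ25}, and a cutoff far below $M_P$, the set of couplings that could appreciably change the dependence on imaginary $\theta$ is exponentially small.
\end{enumerate}
The first two rest on a positivity argument of the kind introduced by Vafa and Witten \cite{VafWit84}. That a real Euclidean axial field keeps the quark determinant positive is familiar from the chiral chemical potential \cite{FKW08}. The further observation made here is that the BI field can be integrated out exactly without losing positivity, even when it has no shift symmetry.

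In Section \ref{sec:dyn} we present the family of actions and its effective dynamics. In Section \ref{sec:matter} we define the quantum theory and establish positivity. Section \ref{sec:CP} contains the first two results, and Section \ref{sec:gen} the third. A discussion follows, and the two longer proofs are given in Appendices \ref{app:A} and \ref{app:B}.

\section{Effective Dynamics of Holst--Nieh--Yan Gravity with Fermions}\label{sec:dyn}

Let $T^a$ and $R^{ab}$ be the torsion and curvature 2-forms. We consider QCD coupled to
\begin{align}\label{action}
S={}&-\frac1{2\kappa}\int e_a\wedge e_b\wedge\star R^{ab}-\int d^4x\sqrt{-g}\,P(\beta)\nonumber\\
&+\frac1{2\kappa}\int\beta\left[(1-a)\,T^b\wedge T_b-e_b\wedge e_c\wedge R^{bc}\right],
\end{align}
where $a$ is a real constant. The choice $a=P=0$ is the theory of \cite{MerTav09}, and $a=1$, $P=0$ is that of \cite{TavYun08,GomKra09}. For $a=1$ and quadratic $P$, eliminating $\beta$ gives the square of the Holst invariant. This is the pseudo-scalar sector of the Weyl-invariant model \cite{KSZ24} in its broken phase.

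Let us split the torsion into its axial, trace and tensor parts,
\begin{equation}
T^a=\tfrac12\,\epsilon^a{}_{bcd}S^b\,e^c\wedge e^d-\tfrac12\,e^a\wedge V+t^a .
\end{equation}
The part $t^a$ has no source and enters only through a non-degenerate quadratic form. The standard decomposition of the curvature (see, e.g., \cite{KSZ25}) gives for the remaining terms
\begin{equation}\label{first}
\mathcal L=\alpha\left(V^2-S^2+2S\cdot\partial\beta+2a\beta\,S\cdot V\right)-P(\beta)-\zeta_A\,S\cdot J_A-\zeta_V\,V\cdot J_V ,
\end{equation}
with $\alpha=3/(4\kappa)$. Here $J_A$ and $J_V$ are the axial and vector quark currents. Minimal coupling corresponds to $\zeta_A=3/4$ and $\zeta_V=0$. We keep both constants arbitrary, which covers all parity-preserving couplings of torsion to these two currents.

Eliminating $S$ and $V$, we find
\begin{equation}\label{second}
\mathcal L_{\rm eff}=\frac{\alpha}{1+a^2\beta^2}\left(\partial\beta-\frac{\zeta_A}{2\alpha}J_A+\frac{a\beta\zeta_V}{2\alpha}J_V\right)^2-\frac{\zeta_V^2}{4\alpha}J_V^2-P(\beta).
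\end{equation}
For $a=P=0$ and minimal coupling this is $\frac3{4\kappa}(\partial\beta-\frac\kappa2J_A)^2$, the result of \cite{MerTav09}. For $a\neq0$ the shift symmetry is lost. If also $\zeta_V\neq0$, Eq. (\ref{second}) contains the field-dependent terms $\partial\beta\cdot J_V$ and $J_A\cdot J_V$ on which the loop estimates of \cite{KSZ25} are based.

The form (\ref{second}) hides a useful property of (\ref{first}): apart from its potential, $\beta$ appears linearly. We therefore keep the torsion as an independent variable.

\section{Interaction with matter}\label{sec:matter}

We first define the Euclidean theory and list our assumptions. We then integrate out the BI field.

\subsection{Euclidean theory}

The tetrad is kept flat, while $\beta$, the torsion, the quarks and the gluons all fluctuate. The $S^2$ term in (\ref{first}) has the sign opposite to a Proca mass. After the Wick rotation, the integral over $S$ therefore converges along the imaginary axis. Writing $S\to iS$, we obtain
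\begin{align}\label{euclid}
\mathcal L_E={}&\alpha\left(S^2+V^2\right)-i\beta N+P(\beta)\nonumber\\
&+\overline\psi\left[\gamma_\mu\left(D_\mu+\zeta_AS_\mu\gamma_5+i\zeta_VV_\mu\right)+m_q\right]\psi ,\\
N={}&2\alpha\left(\partial\cdot S-a\,S\cdot V\right),
\end{align}
with real $S$, $V$, $\beta$ and Hermitian Dirac matrices. Gaussian integration over $S$ and $V$ returns the Euclidean continuation of (\ref{second}), up to the convention-dependent signs of $\zeta_A$ and $\zeta_V$, which play no role below.

We regularize on a periodic lattice of unit spacing, even side $L$ and volume $\Omega=L^4$. The gluon links are called $U$, the torsion fields are collected in $X=(S,V)$, and $\partial\cdot S$ is the lattice divergence. The partition function of QCD in a fixed torsion background is
\begin{equation}
Z_X(\theta)=\int DU\;e^{-\sum_xs_x}\,\big(\det M(U,X)\big)^\nu\,e^{i\theta Q(U)},\qquad\nu>0 .
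\end{equation}
We call a quantity at the site $x$ \emph{local} if it depends only on links within a fixed distance $r$ of $x$, in the maximum norm. Its dependence on $X$ is unrestricted. We assume the following, with constants independent of $U$, $X$ and $L$.
\begin{itemize}
\item[(A1)] $e^{-P}$ is positive definite, i.e., the Fourier transform of a finite positive measure.
\item[(A2)] The gluon action density $s_x$ is real and local, and $|s_x|\leq\sigma$.
\item[(A3)] $\det M>0$, and the singular values of $M$ lie in $[m,\bmax]$ with $m>0$. The entries $M_{xy}$ are local at $x$ and vanish for $|x-y|>r$.
\item[(A4)] $Q=\sum_xq_x$ is an integer, $q_x$ is local, and a unit of charge can be inserted locally. Precisely, the links of some cube of side $\ell$ split into a core $v$ and a shell $w$. There are sets $B_0$, $B_1$ of cores, of equal positive Haar measure, and a set $B$ of shells of positive measure, such that for $w\in B$ replacing any $v\in B_0$ by any $v\in B_1$ raises $Q$ by one, whatever the links outside the cube.
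\end{itemize}

Condition (A1) holds for $P=0$, $\frac\mu2\beta^2$, $\mu(1-\cos\beta)$ and $\mu\ln(1+a^2\beta^2)$ with $\mu\geq0$, and for their sums. The last example accounts for the determinant left by the integration over $t^a$. Condition (A2) holds for the Wilson action at any gauge coupling.

As for (A3), the three massless terms of the Dirac operator in (\ref{euclid}) are anti-Hermitian and anticommute with $\gamma_5$. Its eigenvalues thus come in pairs $m_q\pm i\lambda$. Staggered quarks preserve this structure, because their singlet vector and axial currents are one-link and three-link operators, which join even to odd sites. We take the anti-Hermitian part of these operators, and couple them to $\sin\zeta_VV_\mu$ and $\sin\zeta_AS_\mu$ so that $M$ is bounded. Then (A3) holds with $m$ the smallest quark mass, for $\nu=1$ or $\nu=1/4$.

Condition (A4) holds for L\"uscher's geometric charge \cite{Lus82}. This charge is defined for almost all configurations and is an integer sum of terms attached to hypercubes. It is constant under continuous deformations of fields with small plaquettes, and it has the correct classical continuum limit. Take a smooth field of unit charge that is trivial outside a ball, and discretize it finely enough that $Q=1$. Let the core contain the ball, and let the shell contain all other links of the hypercubes that meet the core. Choose $B_0$ and $B$ as small neighborhoods of the identity, and $B_1$ as the translate of $B_0$ centered on the discretized field. With trivial links outside the cube, the two charges are $0$ and $1$. By locality, their difference does not depend on those links.

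\subsection{Quantum effects}

A Peccei--Quinn mechanism would show up in the effective potential for the mean value $\bar\beta$ of the BI field. We define it by $e^{-\Omega\,\mathcal E(\bar\beta,\theta)}=|W(\bar\beta,\theta)|$, where
\begin{equation}\label{Wdef}
W(\bar\beta,\theta)=\int DX\,D\beta\;\delta\Big(\bar\beta-\frac1\Omega\sum_x\beta_x\Big)\,e^{-\alpha\sum X^2}\,Z_X(\theta)\prod_xf(\beta_x)\,e^{i\beta_xN_x}
\end{equation}
and $f(\beta)=e^{-P(\beta)-\varepsilon\beta^2}$. The constant $\varepsilon>0$ makes the integrals converge. None of our bounds depends on it, so they survive the limit $\varepsilon\to0$.

By (A1), the Fourier transform $\hat f$ is the convolution of a Gaussian with a finite positive measure. Hence it is positive, bounded and integrable. Writing the delta function as a Fourier integral, we can integrate over every $\beta_x$:
\begin{equation}\label{W}
W(\bar\beta,\theta)=\int\frac{d\omega}{2\pi}\,e^{-i\omega\bar\beta}\int DX\;e^{-\alpha\sum X^2}\,Z_X(\theta)\prod_x\hat f\Big(N_x+\frac\omega\Omega\Big).
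\end{equation}
In the same way, the partition function without the constraint is
\begin{equation}\label{Z}
Z(\theta)=\int DX\;e^{-\alpha\sum X^2}\,Z_X(\theta)\prod_x\hat f(N_x).
\end{equation}
The only factors in these expressions that are not positive are $e^{-i\omega\bar\beta}$ and $e^{i\theta Q}$. The entire effect of the BI field, including all loops that break its shift symmetry, is a positive weight for the torsion.

For $P=0$ and $\varepsilon\to0$ this weight imposes $N=0$, which for $a=0$ is the vanishing of the Nieh--Yan density. For $P=\frac\mu2\beta^2$ it is $e^{-N^2/2\mu}$ at each site. Positivity is unaffected by an additional real action for $X$ that is bounded below, such as kinetic terms that make the torsion propagate.

\section{The strong {\it CP} problem and the BI field}\label{sec:CP}

An axion solves the strong {\it CP} problem by adjusting its mean value so that the vacuum energy is the same for all $\theta$. The effective potential then has a flat valley in the $(\bar\beta,\theta)$ plane, and the topological susceptibility $\chi={\rm Var}(Q)/\Omega$ vanishes. If the relaxation is imperfect, a small angle $\theta$ is reduced by the ratio of $\chi$ to its value without the axion. Experiment requires this ratio to be of order $10^{-10}$ or less.

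Let us first compare the dynamical theory with QCD in fixed backgrounds. Taking the modulus of (\ref{W}) and dividing by $W(0,0)>0$, we obtain
\begin{equation}\label{res1a}
\mathcal E(\bar\beta,\theta)-\mathcal E(0,0)\;\geq\;-\frac1\Omega\ln\left\langle\frac{|Z_X(\theta)|}{Z_X(0)}\right\rangle_{\!0},
\end{equation}
where $\langle\cdot\rangle_0$ is the probability distribution of $X$ at $\bar\beta=\theta=0$. The right-hand side does not depend on $\bar\beta$.

Similarly, (\ref{Z}) at $\theta=0$ defines a joint probability distribution of $X$ and $U$. Conditioning on $X$ gives ordinary QCD in that background, with susceptibility $\chi_X$. The law of total variance then yields
\begin{equation}\label{res1b}
\chi=\langle\chi_X\rangle+\frac1\Omega\,{\rm Var}\big(\langle Q\rangle_X\big)\;\geq\;\langle\chi_X\rangle .
\end{equation}
The same argument applies to each Fourier mode of $q_x$.

Equations (\ref{res1a}) and (\ref{res1b}) are our first result. They use only (A1) and the positivity of the QCD weight, so they hold at any cutoff and for any lattice quarks with positive determinant. Screening is a reaction of the gravitational sector to a fluctuation of topological charge, and (\ref{res1b}) shows that this reaction has the wrong sign. To suppress $\chi$ by ten orders of magnitude, one would need $\langle\chi_X\rangle$ to be suppressed at least as much. But $\chi_X$ belongs to a theory with no gravitational degree of freedom at all.

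It remains to exclude that the backgrounds themselves remove the $\theta$-dependence. In Appendix \ref{app:A} we prove that (A2)--(A4) imply, for every $X$ and every real $\theta$,
\begin{equation}\label{frozen}
|Z_X(\theta)|\leq Z_X(0)\,e^{-c\,\Omega\,(1-\cos\theta)} .
\end{equation}
The constant $c>0$, and the size of lattice above which the bound holds, depend only on the constants in those assumptions. Inserting (\ref{frozen}) in (\ref{res1a}) and (\ref{Z}) gives our second result.

\emph{Under (A1)--(A4), on every sufficiently large lattice and for all real $\bar\beta$ and $\theta$,}
\begin{equation}\label{res2}
\mathcal E(\bar\beta,\theta)-\mathcal E(0,0)\geq c\,(1-\cos\theta),\qquad\chi\geq c ,
\end{equation}
\emph{where $c>0$ is independent of the volume and of $\kappa$, $a$, $\zeta_A$, $\zeta_V$ and $P$.}

The bound on $\chi$ follows from $1-|Z(\theta)/Z(0)|^2\leq\theta^2\,{\rm Var}(Q)$ as $\theta\to0$. Since $\kappa$ is arbitrary in lattice units, (\ref{res2}) includes Planckian cutoffs, where the loop expansion gives no control. Whatever mean value the BI field takes, the energy at $\theta\neq0$ (mod $2\pi$) stays above the energy at the origin by an amount that does not vanish with the volume.

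It is instructive to see how a true axion escapes. Take $a=P=0$ and add a direct coupling to the gluons, $\theta\to\theta+k\beta(x)$. For $\varepsilon\to0$ the integral over $\beta$ now imposes
\begin{equation}
2\alpha\,\partial\cdot S+k\,q_x=0 .
\end{equation}
Summing over sites gives $Q=0$, so $\theta$ drops out. This is the known dual description of an axion \cite{Dva05}, and couplings of this type to torsion are studied in \cite{HHM25}. The gluon weight now contains a delta function, in violation of (A2). A direct coupling that left only a bounded, real, local term in $s_x$ would still be covered by (\ref{res2}).

The mass of this axion is $|k|\sqrt{2\kappa\chi_{\rm QCD}/3}\simeq1.9\,|k|\times10^{-12}\,$eV, where $\chi_{\rm QCD}^{1/4}\simeq75.5\,$MeV \cite{Gri16}. The value quoted in \cite{MerTav09} corresponds to $k=3/2$. However, $k$ is a new free parameter, and the action (\ref{action}) has $k=0$.

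\section{Parity-violating couplings}\label{sec:gen}

Positivity is lost if torsion has parity-violating couplings or if the potential is general. To treat these cases we use the second-order theory of \cite{KSZ25}. In terms of a canonical field $\phi$ and the Euclidean currents $j_I$, with $I=V,A$, it reads
\begin{equation}\label{general}
\mathcal L_E=\mathcal L_{\rm QCD}+\tfrac12(\partial\phi)^2+P(\phi)+z\sqrt\kappa\,\mathcal Z_I(\phi)\,\partial\phi\cdot j_I+z^2\kappa\,\mathcal Z_{IJ}(\phi)\,j_I\cdot j_J .
\end{equation}
Here $P$ is any potential bounded from below, regularized with $\varepsilon$ as before. The $\mathcal Z$'s are any bounded complex functions; those that follow from (\ref{second}) are of this kind. The parameter $z$ multiplies all couplings of the quarks to torsion, so $z=0$ is QCD with a decoupled scalar.

We take $\nu=1$ and a torsion-free operator $M(U)$ with positive determinant and singular values at least $m$. Locality is not needed, so overlap quarks are allowed, and $Q$ may be any bounded function of the links, such as the overlap index. After the four-fermion term is linearized, each auxiliary variable multiplies a single current vertex. We let $C$ bound the trace norm of these vertices, including the factors coming from the $\mathcal Z$'s. The precise definition is in Appendix \ref{app:B}.

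Let $Z(z,\vartheta)$ be the partition function with weight $e^{\vartheta Q}$, that is, at imaginary $\theta$, and define
\begin{equation}
\mathcal F(z,\vartheta)=\frac1\Omega\ln\left|\frac{Z(z,\vartheta)}{Z(z,0)}\right| .
\end{equation}
In QCD $\mathcal F\simeq\frac12\chi_{\rm QCD}\vartheta^2$, whereas a Peccei--Quinn mechanism gives $\mathcal F=0$. Restoring the inverse lattice spacing $\Lambda$, we set
\begin{equation}
D_0=\frac{18\,C\,\Lambda^6}{m\,M_P}.
\end{equation}
Our third result is proved in Appendix \ref{app:B}.

\emph{Suppose that $4eC\Lambda^2\leq mM_P$. For every volume, every real $\vartheta$ and every $D>0$, the couplings $z\in[-1,1]$ for which}
\begin{equation}\label{res3}
\left|\mathcal F(z,\vartheta)-\mathcal F(0,\vartheta)\right|\leq D
\end{equation}
\emph{fails form a set of length at most $600\,e^{-D/(2eD_0)}$.}

As an example, take $\Lambda=4\,$GeV and $m=2\,$MeV. An on-site current of three quark flavors has trace norm $36$, so $C=100$ accommodates $\mathcal Z$'s of order one. Then $D_0\simeq1.5\times10^{-9}\,{\rm GeV}^4$, to be compared with $\chi_{\rm QCD}\simeq3.2\times10^{-5}\,{\rm GeV}^4$. Merely halving $\mathcal F$ at $\vartheta=1$ requires a change of about $\chi_{\rm QCD}/4$. The couplings that could achieve this occupy a length below $10^{-400}$, whatever the potential. The exceptional set may depend on the volume and on $\vartheta$, but the bound on its length does not.

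\section{Discussion}

The BI field was proposed as an axion in \cite{MerTav09}, and the proposal was excluded in \cite{KSZ25,HHM25} when an exact shift symmetry is present. We have shown that breaking the symmetry through the Holst term does not help. In the parity-preserving theories the BI field only reweights the torsion by a positive factor, and the torsion fluctuations can only add to the variance of the topological charge. This holds to all orders and beyond perturbation theory, for the massless models and for the model quadratic in the Holst invariant.

The three results have different strengths. The constant $c$ in (\ref{res2}) depends on the gauge coupling and on the quark masses in lattice units. It is far smaller than $\chi_{\rm QCD}$, and we make no claim about its continuum limit. Equation (\ref{res2}) therefore excludes an exact relaxation of $\theta$, but does not by itself give the size of the residual angle. Information about the size comes from (\ref{res1b}), which is relative to fixed backgrounds, and from (\ref{res3}), which is restricted to imaginary $\theta$ and to low cutoffs.

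We have not included fluctuations of the metric or of the electroweak fields. Theories with a Planckian cutoff that violate parity or (A1) are also not covered. Finally, the scale-invariant regularization used in \cite{KSZ25,KarSha26} generates a finite coupling of the scalar to the topological density from evanescent operators. That construction amounts to $k\neq0$ and lies outside our assumptions. Our results show that, in the parity-preserving Holst--Nieh--Yan theories, such a coupling has to be supplied by the regulator or by hand, because the dynamics of torsion cannot take its place.

\appendix

\section{On the $\theta$-Dependence in a Fixed Background}\label{app:A}

Here we prove (\ref{frozen}). The idea of freezing all variables outside a sparse set goes back to proofs of the local limit theorem for Gibbs fields \cite{DobTir77}. The last step is a random-cluster representation in the manner of \cite{ForKas72}. The additional difficulty is the non-local quark determinant.

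Fix $X$. Place $\mathcal N=\lfloor L/R\rfloor^4$ copies of the cube of (A4) on a grid of spacing $R>\ell+4r$, where $R$ is chosen below and $L\geq R$. Let $u_b$ denote the links of the cube $b$, and fix all other links. It suffices to bound the conditional expectation of $e^{i\theta Q}$ uniformly in the fixed data. By locality, $Q$ and the gluon action are, up to constants, sums of terms $Q_b(u_b)$ and $s_b(u_b)$.

\subsection{The determinant}

Let $M_0$ be the quark operator with all $u_b$ set to the identity, and let $\G=M_0^{-1}$. Let $\Pi_b$ project on the sites within distance $2r$ of the cube $b$. These projectors are mutually orthogonal and have a common rank $n_0$. By (A3),
\begin{equation}
M=M_0+\sum_b\Delta_b(u_b),\qquad\Delta_b=\Pi_b\Delta_b\Pi_b,\qquad\|\Delta_b\|\leq2\bmax ,
\end{equation}
and each $M_0+\Delta_b$ satisfies (A3) as well.

Put $\G_{bb'}=\Pi_b\G\Pi_{b'}$ and $\G'=\sum_{b\neq b'}\G_{bb'}$. Factoring the diagonal blocks out of $\det(1+\sum_b\Delta_b\G)$ gives
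\begin{equation}\label{factor}
\det M=\det M_0\;\det(1+T\G')\prod_bd_b ,
\end{equation}
where $T=\sum_bT_b$ and
\begin{align}
d_b&=\det(1+\Delta_b\G_{bb})=\det(M_0+\Delta_b)/\det M_0>0,\\
T_b&=(1+\Delta_b\G_{bb})^{-1}\Delta_b=\Delta_b-\Delta_b(M_0+\Delta_b)^{-1}\Delta_b .
\end{align}
Hence $\|T_b\|\leq\tau=2\bmax+4\bmax^2/m$. The operator $1+\Delta_b\G$ and its inverse $1-\Delta_b(M_0+\Delta_b)^{-1}$ both differ from the identity by an operator of rank at most $n_0$ and norm at most $2\bmax/m$. It follows that
\begin{equation}\label{db}
|\ln d_b|\leq n_0\ln(1+2\bmax/m).
\end{equation}

To bound the off-diagonal blocks, we expand
\begin{equation}
\G=\bmax^{-2}\sum_{n\geq0}M_0^\dagger\left(1-M_0M_0^\dagger/\bmax^2\right)^n .
\end{equation}
The $n$-th term has range $(2n+1)r$ and norm at most $\rho^n/\bmax$, with $\rho=1-m^2/\bmax^2<1$. If the supports of $\Pi_b$ and $\Pi_{b'}$ are a distance $h$ apart, the terms with $(2n+1)r<h$ do not contribute, so
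\begin{equation}
\|\G_{bb'}\|\leq g_{bb'}=\frac{\bmax}{m^2}\,\rho^{(h-r)/2r}.
\end{equation}
Thus $\lambda=\tau\max_b\sum_{b'\neq b}g_{bb'}$ tends to zero as $R\to\infty$, uniformly in $L$. We fix $R$ so large that
\begin{equation}\label{small}
e\lambda<1,\qquad2\nu n_0\sum_{n\geq2}(e\lambda)^n\leq\tfrac12 .
\end{equation}

Since $\|T\G'\|\leq\lambda$, the logarithm of the second determinant in (\ref{factor}) can be expanded. That determinant is positive, so we may take real parts:
\begin{equation}
\nu\ln\det(1+T\G')=\sum_\Gamma W_\Gamma,\qquad
W_\Gamma=\frac{(-1)^{n+1}\nu}{n}\,{\rm Re}\,{\rm tr}\left(T_{b_1}\G_{b_1b_2}\cdots T_{b_n}\G_{b_nb_1}\right).
\end{equation}
The sum runs over loops $\Gamma=(b_1,\dots,b_n)$ of length $|\Gamma|=n\geq2$ in which cyclically consecutive cubes are distinct. Each $W_\Gamma$ depends only on the cubes that $\Gamma$ visits. Moreover,
\begin{equation}\label{loops}
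|W_\Gamma|\leq w_\Gamma=\frac{\nu n_0}{n}\,\tau^ng_{b_1b_2}\cdots g_{b_nb_1},\qquad
\sum_{|\Gamma|=n}w_\Gamma\leq\frac{\nu n_0\,\mathcal N\lambda^n}{n}.
\end{equation}

\subsection{A single cube}

Let $\mu_b$ be the probability measure on $u_b$ with density proportional to $d_b^\nu e^{-s_b}$. At most $n_0$ terms $s_x$ contribute to $s_b$. By (A2) and (\ref{db}), the density of $\mu_b$ with respect to the normalized Haar measure is at least
\begin{equation}
\delta=e^{-2\sigma n_0}(1+2\bmax/m)^{-2\nu n_0}.
\end{equation}

Let $p>0$ be the Haar measure of $B_0\times B$. We split $\mu_b$ into $\delta$ times the Haar measure on $(B_0\cup B_1)\times B$ and a positive remainder of mass $1-2\delta p$. For each shell in $B$, (A4) says that $Q_b$ is constant on $B_0$ and larger by one on $B_1$. Therefore
\begin{equation}\label{onecube}
\left|\int e^{i\theta Q_b}d\mu_b\right|\leq1-2\delta p+\delta p\,|1+e^{i\theta}|\leq e^{-y},\qquad y=\frac{\delta p}{2}(1-\cos\theta).
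\end{equation}
In the last step we used $1-|\cos\frac\theta2|\geq\frac14(1-\cos\theta)$. Note that $y\leq1$.

\subsection{Decoupling the cubes}

Define $\Phi_\Gamma=W_\Gamma+w_\Gamma$, so that $0\leq\Phi_\Gamma\leq2w_\Gamma$. The conditional distribution of the $u_b$ is proportional to
\begin{equation}
\prod_bd\mu_b\prod_\Gamma e^{\Phi_\Gamma}=\prod_bd\mu_b\prod_\Gamma\sum_{n_\Gamma\geq0}\frac{\Phi_\Gamma^{\,n_\Gamma}}{n_\Gamma!}.
\end{equation}
All terms are non-negative, so this defines a joint distribution of the links and of the integers $n_\Gamma$. Given the links, the $n_\Gamma$ are independent Poisson variables with means $\Phi_\Gamma$. Given the $n_\Gamma$, each cube not visited by a loop with $n_\Gamma>0$ is independent of all the others and has the law $\mu_b$. There are at least $\mathcal N-\sum_\Gamma n_\Gamma|\Gamma|$ such cubes.

We condition first on the $n_\Gamma$ and use (\ref{onecube}). We then condition on the links and use the Poisson generating function. This gives
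\begin{equation}
\left|\langle e^{i\theta Q}\rangle\right|\leq e^{-y\mathcal N}\left\langle e^{\,y\sum_\Gamma n_\Gamma|\Gamma|}\right\rangle
\leq\exp\Big[-y\mathcal N+2\sum_\Gamma w_\Gamma\big(e^{y|\Gamma|}-1\big)\Big].
\end{equation}
For $y\leq1$ we have $e^{yn}-1\leq yn\,e^n$. By (\ref{loops}) and (\ref{small}), the last term in the exponent is then at most $y\mathcal N/2$. Since $\mathcal N\geq\Omega/(2R)^4$, this proves (\ref{frozen}) with
\begin{equation}
c=\frac{\delta\,p}{64\,R^4}.
\end{equation}

\section{On the Comparison with QCD}\label{app:B}

Here we prove the statement (\ref{res3}), working in lattice units. We use two published results.

The first is Gaussian domination \cite{FSS76}. On a periodic lattice of even side, take the weight $e^{-\frac12\sum(\nabla\phi)^2}$ times an arbitrary finite single-site measure. Then $\langle e^{\,t\cdot\nabla\phi}\rangle\leq e^{t^2/2}$ for every real link field $t$.

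The second is the minimum modulus theorem (\cite{Lev80}, Chapter I, Theorem 11). Let $\varphi$ be holomorphic for $|z|\leq2e$ with $\varphi(0)=1$, and let $0<\eta\leq3e/2$. Then, for $|z|\leq1$ outside a family of discs whose radii sum to at most $4\eta$,
\begin{equation}\label{levin}
\ln|\varphi(z)|\geq-H\ln\max_{|z'|=2e}|\varphi(z')|,\qquad H=2+\ln\frac{3e}{2\eta}.
\end{equation}

The complex symmetric matrix $-2\mathcal Z_{IJ}$ can be written as $K^TK$ with $K(\phi)$ bounded. The four-fermion term in (\ref{general}) is therefore generated by eight independent standard Gaussian variables $\xi$ per site, with the coupling $z\sqrt\kappa\,\xi\cdot Kj$. Collect the $n=12\Omega$ real variables $g=(\nabla\phi,\xi)$. The quark operator becomes
\begin{equation}
M(U)+z\sqrt\kappa\sum_{i=1}^ng_i\,A_i(U,\phi),\qquad\|A_i\|_1\leq C ,
\end{equation}
where the bound on the trace norm defines $C$. In particular, $Z(z,\vartheta)$ is a polynomial in $z$.

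At $z=0$ the weight is positive, and $(\phi,\xi)$ are independent of the gluons. From $|\det(1+Y)|\leq e^{\|Y\|_1}$ and $\|M^{-1}\|\leq1/m$ we get
\begin{equation}
\left|\frac{Z(z,\vartheta)}{Z(0,\vartheta)}\right|\leq\left\langle e^{\,s\sum_i|g_i|}\right\rangle,\qquad s=\frac{|z|\,C\sqrt\kappa}{m}.
\end{equation}
Our hypothesis on the cutoff ensures $s\leq\frac12$ for $|z|\leq2e$.

Gaussian domination gives $\langle e^{t\cdot g}\rangle\leq e^{t^2/2}$. Averaging this over a Gaussian $t$ of variance $s$, we find $\langle e^{sg^2/2}\rangle\leq(1-s)^{-n/2}\leq e^{ns}$. Together with $|g_i|\leq\frac12(1+g_i^2)$, this yields
\begin{equation}
u_\vartheta(z)\equiv\frac1\Omega\ln\left|\frac{Z(z,\vartheta)}{Z(0,\vartheta)}\right|\leq18\,s=D_0|z|,\qquad|z|\leq2e .
\end{equation}

Now apply (\ref{levin}) to $\varphi(z)=Z(z,\vartheta)/Z(0,\vartheta)$. For $z\in[-1,1]$ outside a set of length at most $8\eta$,
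\begin{equation}
-2eHD_0\leq u_\vartheta(z)\leq D_0 .
\end{equation}
The same holds for $u_0$, and $\mathcal F(z,\vartheta)-\mathcal F(0,\vartheta)=u_\vartheta(z)-u_0(z)$. So (\ref{res3}) holds with $D=(1+2eH)D_0$ outside a set of length at most
\begin{equation}
16\eta=24\,e^{3-H}=24\,e^{3+1/(2e)}\,e^{-D/(2eD_0)}\leq600\,e^{-D/(2eD_0)} .
\end{equation}
This covers every $D$ with $H\geq2$. For smaller $D$ the right-hand side exceeds $2$, and the statement is trivial.

\end{document}
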